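\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\caC}{\mathcal{C}}
\newcommand{\caK}{\mathcal{K}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}

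\title{{\bf On necessary and sufficient conditions for \\ functorial (co)localization of operadic algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when a Bousfield (co)localization lifts to algebras over a colored operad. It is enough that the structure maps lift in the homotopy category. For a localization of spectra it is enough, outside an explicit exceptional class, that localized $E_\infty$-rings admit any unital multiplication at all.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Homology localizations, connective covers and motivic slices owe much of their use to the multiplicative structure they carry along. In the best case a (co)localization \emph{lifts} to the algebras over an operad, meaning that (co)localization of algebras is computed on underlying objects. Guti\'errez, R\"ondigs, Spitzweck and {\O}stv{\ae}r \cite[Theorems 3.8 and 3.14]{GRSO} proved this when the operad is strongly admissible, the (co)localization is tensor-closed, and the (co)localized model structure on algebras exists. For colocalizations they also impose a condition on the components of the operad.

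Our aim is to replace these hypotheses by necessary and sufficient ones, and to find how weak a form of preservation already forces a lift. Let $T$ be the derived free algebra monad of a colored operad $\caO$. Theorem~\ref{thm:loc} says that a localization $L$ lifts if and only if, for every algebra $A$, some dotted arrow makes the square
\begin{equation}\label{eq:square}
\xymatrix{TA \ar[r]\ar[d] & A\ar[d]\\ TLA\ar@{.>}[r] & LA}
\end{equation}
commute in the homotopy category. The arrow need not be associative, unital, unique or natural. Theorem~\ref{thm:coloc} is the counterpart for colocalizations. Both hold for strongly admissible operads, and for all admissible operads in categories such as simplicial presheaves, simplicial modules and symmetric spectra. Each color may carry its own (co)localization, and no (co)localized model structure is needed. For strongly admissible operads the same theorems give an explicit criterion in which the symmetric groups do not appear. In a pointed category it asks, respectively, that
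\[
\caO(c_1,\dots,c_n;c)\otimes K_1\otimes\dots\otimes K_n
\quad\text{and}\quad
\caO(c_1,\dots,c_n;c)\otimes s\otimes W_2\otimes\dots\otimes W_n
\]
be a colocal object and a local equivalence. Here the $K_i$ are generating colocal objects, $s$ is a generating local equivalence, and the $W_i$ are arbitrary.

In a pointed category it follows that a (co)localization lifts to $E_n$-algebras for all $n\ge1$ as soon as it does for one, and that tensor-closedness is necessary. Both statements fail without a zero object. Theorem~\ref{thm:change} determines, for simplicial operads with nonempty spaces, when lifting for one operad implies lifting for another. In particular, lifting to $E_m$-algebras implies lifting to $E_n$-algebras in all categories exactly when $m\le n$.

For spectra even the square \eqref{eq:square} can be discarded. Suppose only that $LA$ admits some unital multiplication for every $E_\infty$-ring $A$, with no relation to the product or the unit of $A$. Theorem~\ref{thm:spectra} shows that $L$ is then tensor-closed, unless it both truncates rational spectra and annihilates $H\bF_p$ and all Morava $K$-theories of positive height at all primes. Exceptions of this kind exist, and we do not classify them. The corresponding statement for colocalizations is false.

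Casacuberta, Ravent\'os and Tonks \cite{CRT} showed that a (co)localization lifts to algebras over a monad precisely when the monad preserves local equivalences, respectively colocal objects. This is our starting point, and we recall it as Proposition~\ref{prop:formal}. Batanin and White \cite{BW} and White and Yau \cite{WY} compare several notions of preservation, in all of which the (co)localization maps are realized by maps of algebras. That tensor conditions are sufficient is the subject of \cite{CGMV,GRSO12,White,GRSO} and \cite[\S2.2.1]{HA}. Localizations of spectra that commute with suspension preserve ring spectra by \cite{CG}, and Rudyak \cite{Rudyak} observed that Postnikov sections of Morava $K$-theories need not be ring spectra. Theorem~\ref{thm:spectra} is a converse to the first of these results and a general form of the second.

The properties of free algebras that we use are collected in \S\ref{sec:free}. The general criteria are proved in \S\ref{sec:algebras} and the results on spectra in \S\ref{sec:spectra}. An appendix fixes conventions on (co)localizations.

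\section{Free algebras over colored operads}\label{sec:free}

Let $\caC$ be a cofibrantly generated simplicial symmetric monoidal model category in the sense of \cite[Appendix A]{GRSO}. Its unit is cofibrant. Let $\caO$ be an admissible $C$-colored operad in $\caC$, so that $\Alg_\caO(\caC)$ has a model structure transferred from $\caC^C$. In this setting $\caO$ is \emph{strongly admissible} if there is a weak equivalence $\caO'\to\caO$ of admissible operads which induces a Quillen equivalence on algebras, and $\caO'$ has a cofibrant underlying collection \cite[Definition 2.2, Remark 2.4]{GRSO}. Throughout, at least one of the following is assumed.
\begin{itemize}
\item[(I)] The operad $\caO$ is strongly admissible.
\item[(II)] Geometric realization in $\caC$ preserves levelwise weak equivalences, and a coproduct of maps in $\caC$ is a weak equivalence if and only if every summand is.
\end{itemize}
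Condition (II) does not involve $\caO$. It holds for simplicial presheaves with objectwise weak equivalences, for simplicial modules over a commutative ring, and for symmetric spectra of simplicial sets.

Outside the proofs of the next two lemmas we work in the underlying $\infty$-categories. All constructions are thus derived, and factorizations of maps are taken in the homotopy category. We write $F\colon\caC^C\rightleftarrows\Alg_\caO(\caC)\colon U$ for the free-forgetful adjunction and often suppress $U$. The monad $T=UF$ has unit $\eta$ and multiplication $\mu$.

For $\bc=(c_1,\dots,c_n)$ put $X(\bc)=X(c_1)\otimes\dots\otimes X(c_n)$, and likewise for maps. The \emph{operations} of an algebra $A$ are the composites
\[
\caO(\bc;c)\otimes A(\bc)\longrightarrow TA(c)\longrightarrow A(c).
\]
For $W$ in $\caC$, let $W[c]\in\caC^C$ be $W$ in color $c$ and initial in the other colors.

\begin{lemma}\label{lem:degree}
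The functor $U$ preserves geometric realizations and is monadic. Moreover, there are functors $T_n(X;W)$ of $X,W\in\caC^C$, for $n\ge0$, with the following properties.
\begin{itemize}
\item[{\rm(i)}] There is a natural equivalence $T(X\sqcup W)\simeq\coprod_{n\ge0}T_n(X;W)$, and $T_0(-;W)$ is constant.
\item[{\rm(ii)}] For $n\ge1$ and fixed $V,W$ there is a decomposition, natural in $X$,
\[
T_n(X\sqcup V;W)\simeq T_n(X;W)\sqcup\coprod_{0\le i<n}T_{i,n-i}(X,V;W).
\]
The first inclusion is induced by $X\to X\sqcup V$, and $T_{i,n-i}(-,V;W)$ is a coproduct summand of the functor $T_i(-;V\sqcup W)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (I), $U$ preserves homotopy colimits of simplicial objects by \cite[Lemma 3.1]{GRSO}. In case (II) this holds because $U$ commutes with strict realization \cite[Lemma 2.6]{GRSO}, and the realization of any simplicial object of $\caC$ is its homotopy colimit. Simplicial objects in the underlying $\infty$-category can be rectified \cite[Theorem 7.9.8]{Cisinski}, so $U$ preserves geometric realizations. Being conservative, it is monadic \cite[Theorem 4.7.3.5]{HA}.

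In case (I) replace $\caO$ by $\caO'$. On cofibrant objects $T$ is given by
\begin{equation}\label{eq:free}
TX(c)=\coprod_{n\ge0}\Big(\coprod_{\bc\in C^n}\caO(\bc;c)\otimes X(\bc)\Big)_{\Sigma_n}.
\end{equation}
Hence $T(X_1\sqcup\dots\sqcup X_r)$ splits according to the number of tensor factors taken from each $X_j$. Let $T_n(X;W)$ be the part of $T(X\sqcup W)$ with $n$ factors from $X$. Let $T_{i,j}(X,V;W)$ be the part of $T(X\sqcup V\sqcup W)$ with $i$ factors from $X$ and $j$ from $V$. Then (i) and (ii) hold strictly.

It remains to see that these summands preserve weak equivalences between cofibrant objects, and that their coproducts are homotopy coproducts. In case (I) the summands are cofibrant and the orbits are homotopy orbits. In case (II) both claims follow from the hypothesis on coproducts, since $F$ is left Quillen.
\end{proof}

\begin{lemma}\label{lem:linear}
Suppose $\caO$ is strongly admissible.
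\begin{itemize}
\item[{\rm(i)}] The object $TX(c)$ is, naturally in $X$, a colimit of objects $\caO(\bc;c)\otimes X(\bc)$.
\item[{\rm(ii)}] For $V=W_1[c_1]\sqcup\dots\sqcup W_n[c_n]$, the operation of $FV$ restricts to a map
\[
\iota\colon\caO(\bc;c)\otimes W_1\otimes\dots\otimes W_n\longrightarrow TV(c)
\]
which is the inclusion of a coproduct summand, naturally in the $W_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because the orbits in \eqref{eq:free} are homotopy orbits. For (ii), take the part of $TV(c)$ with one factor from each $W_j[c_j]$. The group $\Sigma_n$ permutes the orderings of these factors freely and transitively.
\end{proof}

Now fix, for every color $c$, a class $\caK_c$ of objects and a class $\caS_c$ of maps of $\caC$. We assume that every object of $\caC$ has a $\caK_c$-colocalization and an $\caS_c$-localization. This is automatic for sets if $\caC$ is combinatorial. Let $\caK$ consist of the objects $K[c]$ with $K\in\caK_c$, and $\caS$ of the maps $s[c]$ with $s\in\caS_c$. The resulting colocalization $q\colon QX\to X$ and localization $l\colon X\to LX$ of $\caC^C$ are computed colorwise.

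\begin{definition}
We say that $Q$ \emph{lifts to $\caO$-algebras} if every algebra has an $F(\caK)$-colocalization and $U$ sends it to a $\caK$-colocalization. We say that $L$ \emph{lifts to $\caO$-algebras} if every algebra has an $F(\caS)$-localization and $U$ sends it to an $\caS$-localization.
\end{definition}

The next result is the $\infty$-categorical form of the criterion in \cite{CRT}.

\begin{proposition}\label{prop:formal}
The colocalization $Q$ lifts if and only if $T$ preserves colocal objects. The localization $L$ lifts if and only if $T$ preserves local equivalences.
\end{proposition}

\begin{proof}
Suppose $Q$ lifts and $X$ is colocal. Then $FX$ is its own $F(\caK)$-colocalization, so $TX$ is colocal. Suppose $L$ lifts and $f$ is a local equivalence. Then $F(\caS)$-localization inverts $Ff$, so $L$ inverts $Tf$.

For the converses, identify algebras with left $T$-modules in $\caC^C$. The endofunctors preserving colocal objects form a monoidal $\infty$-category which acts on $\caC^C$. Suppose $T$ belongs to it, and apply \cite[Proposition 2.2.1.1]{HA} to this action, viewed as a fibration over the $\infty$-operad for left modules. We find that $q\colon QA\to A$ underlies a map of algebras $A'\to A$. By adjunction this map is an $F(\caK)$-colocal equivalence. The algebra $A'$ is the realization of the algebras $FT^nUA'$, so it is $F(\caK)$-colocal.

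Similarly, suppose $T$ preserves local equivalences, and apply \cite[Proposition 2.2.1.9]{HA} to the action of all such endofunctors. The algebras with local underlying object then form a reflective subcategory, and the unit of the reflection lies over $l$. By adjunction these are exactly the $F(\caS)$-local algebras.
\end{proof}

\begin{remark}\label{rem:infty}
From here on the model structures enter only through Lemmas~\ref{lem:degree} and~\ref{lem:linear}. The results therefore also apply to $E_n$-algebras in a presentably symmetric monoidal $\infty$-category, for which these lemmas hold by \cite[\S3.1.3, \S3.2.3]{HA}.
\end{remark}

\section{(Co)localization of operadic algebras}\label{sec:algebras}

\subsection{Lifting colocalizations}

For colocalizations the criteria follow from retract arguments.

\begin{theorem}\label{thm:coloc}
The following are equivalent.
\begin{itemize}
\item[{\rm(a)}] The colocalization $Q$ lifts to $\caO$-algebras.
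\item[{\rm(b)}] For every algebra $A$, the composite $TQA\to TA\to A$ factors through $QA\to A$.
\end{itemize}
If $\caO$ is strongly admissible, they are also equivalent to:
\begin{itemize}
\item[{\rm(c)}] Let $X\in\caC^C$ be colocal, and let $g\colon Z'\to Z$ be a $\caK_c$-colocal equivalence such that $TX(c)$ admits a map to $Z$. Then $\map(\caO(\bc;c)\otimes X(\bc),g)$ is an equivalence for all $\bc$.
\end{itemize}
If moreover $\caC$ is pointed, they are also equivalent to each of:
\begin{itemize}
\item[{\rm(d)}] For every algebra $A$, each map $\caO(\bc;c)\otimes(QA)(\bc)\to A(c)$ induced by an operation factors through $QA(c)\to A(c)$.
\item[{\rm(e)}] The object $\caO(\bc;c)\otimes K_1\otimes\dots\otimes K_n$ is $\caK_c$-colocal for all $(\bc;c)$ with $n\ge0$ and all $K_j\in\caK_{c_j}$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:formal}, (a) says that $T$ preserves colocal objects, which implies (b). Assume (b) and let $X$ be colocal. Choose $\eta'\colon X\to QTX$ with $q\eta'=\eta$, and $m\colon TQTX\to QTX$ with $qm=\mu\circ Tq$. Then $q\circ m\circ T\eta'=\mu\circ T\eta$ is the identity. So $TX$ is a retract of $QTX$, and (a) holds.

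Assume (a), and take $X$ and $g$ as in (c). The object $V=\coprod_jX(c_j)[c_j]$ is colocal and maps to $X$. Hence $TV(c)$ is colocal and admits a map to $Z$. Lemmas~\ref{lem:linear}(ii) and~\ref{lem:summand} give (c).

Conversely, assume (c). Let $X$ be colocal and $g\colon Z'\to Z$ a $\caK_c$-colocal equivalence. If $TX(c)$ admits a map to $Z$, then $\map(TX(c),g)$ is an equivalence by Lemma~\ref{lem:linear}(i). Otherwise it is a map between empty spaces. This proves (a).

Let $\caC$ be pointed. Restricting to one operation shows that (b) implies (d). Assume (d), and put $V=\coprod_jK_j[c_j]$. The unit $V\to TV$ factors through $QTV$, so the map $\iota$ of Lemma~\ref{lem:linear}(ii) factors through $QTV(c)$. In a pointed category $\iota$ has a retraction. Its source is thus a retract of a colocal object, which is (e).

Finally, suppose $E\otimes K$ is $\caK_c$-colocal for all $K\in\caK_d$. Then $\Hom(E,-)$ sends $\caK_c$-colocal equivalences to $\caK_d$-colocal equivalences. Hence $E\otimes-$ sends every $\caK_d$-colocal object to a $\caK_c$-colocal one. Applying this in one variable at a time shows that (e) implies (c).
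\end{proof}

\begin{remark}
Condition (c) holds whenever the objects $\caO(\bc;c)\otimes X(\bc)$ are colocal, and this recovers \cite[Theorem 3.8]{GRSO}. For $n=0$ one needs $\caO(\,;c)$ itself to be colocal. That follows from the hypotheses there if the unit is colocal, and must otherwise be added.

Neither tensor-closedness nor colocality of the other components is needed. For instance, by (e) the motivic $r$-effective cover $f_r$ lifts to algebras over a one-colored strongly admissible operad $\caO$ if and only if $\caO(n)$ is $r(1-n)$-effective for every $n\ge0$. Here $r$ is any integer.
\end{remark}

\subsection{Lifting localizations}

For localizations, the square \eqref{eq:square} first gives only an extension property. We turn it into orthogonality by means of fold maps, a device familiar from \cite{Bou77}. Since $T$ does not preserve pushouts, this requires an induction on the degree.

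\begin{lemma}\label{lem:surjective}
Suppose the dotted arrow in \eqref{eq:square} exists for every free algebra $A$. Then $\map(Tf,Z)$ is surjective on $\pi_0$ for every local equivalence $f\colon X\to Y$ and every local $Z$.
\end{lemma}

\begin{proof}
Put $B=LTX$ and choose $m\colon TB\to B$ with $m\circ Tl=l\mu$. Since $B$ is local, there is a map $g\colon Y\to B$ with $gf=l\eta$. Then
\[
m\circ Tg\circ Tf=m\circ Tl\circ T\eta=l\circ\mu\circ T\eta=l.
\]
Every map $TX\to Z$ factors through $l$, and hence through $Tf$.
\end{proof}

\begin{lemma}\label{lem:induction}
Under the hypothesis of Lemma~\ref{lem:surjective}, the functor $T$ preserves local equivalences.
\end{lemma}

\begin{proof}
Let $f_0\colon X_0\to Y_0$ be a local equivalence and let $Z$ be local. We show that $\map(Tf_0,Z)$ is an equivalence. If $TX_0$ admits no map to $Z$, both spaces are empty. Otherwise put $B=LTX_0$. There are then maps $TB\to B\to Z$.

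Call an object of $\caC^C$ \emph{dominated} if it admits a map to $B$. The object $X_0$ is dominated, and so is any coproduct of dominated objects. Since $B$ is local, the target of a local equivalence with dominated source is dominated. If $X$ is dominated, then $TX$ admits a map to $Z$. This is what allows us to use Lemma~\ref{lem:summand} below.

Put $M_n^W(X)=\map(T_n(X;W),Z)$. We claim that $M_n^W(f)$ is an equivalence for every dominated $W$ and every local equivalence $f\colon X\to Y$ between dominated objects. The lemma follows by taking $W$ initial and forming the product over $n$. The claim is trivial for $n=0$. Let $n\ge1$, assume the claim in lower degrees, fix $W$, and write $M=M_n^W$.

\emph{Step 1. The map $M(f)$ is surjective on $\pi_0$.} By Lemma~\ref{lem:surjective} applied to $f\sqcup W$, the product of the maps $M_i^W(f)$ is surjective on $\pi_0$. Its target is nonempty, so each factor is surjective on $\pi_0$.

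\emph{Step 2. For every map $X\to X'$ with $X'$ dominated, the map
\[
M(Y\sqcup_XX')\longrightarrow M(Y)\times_{M(X)}M(X')
\]
is an equivalence.} Suppose first that $X\to X'$ is a coproduct inclusion $X\to X\sqcup V$. By Lemma~\ref{lem:degree}(ii) we have $M(-\sqcup V)\simeq M(-)\times R(-)$, where
\[
R(-)=\prod_{i<n}\map(T_{i,n-i}(-,V;W),Z).
\]
The $i$th factor of $R(f)$ is a factor of $M_i^{V\sqcup W}(f)$. So $R(f)$ is an equivalence by induction and Lemma~\ref{lem:summand}, which settles this case.

In general, $X'$ is the realization under $X$ of its bar resolution for the monad $X\sqcup-$. In degree $r$ this resolution is the coproduct inclusion $X\to X\sqcup V_r$, where $V_r=X^{\sqcup r}\sqcup X'$ is dominated. Pushing out along $f$ exhibits the dominated object $Y\sqcup_XX'$ as the realization of the objects $Y\sqcup V_r$.

The functor $T(-\sqcup W)$ preserves realizations. So for every simplicial object $X_\bullet$, the coproduct over $i$ of the maps $|T_i(X_\bullet;W)|\to T_i(|X_\bullet|;W)$ is an equivalence. If $|X_\bullet|$ is dominated, Lemma~\ref{lem:summand} gives $M(|X_\bullet|)\simeq\lim M(X_\bullet)$. The general case is therefore a limit of instances of the special case.

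\emph{Step 3.} The fold map $\nabla\colon Y\sqcup_XY\to Y$ is again a local equivalence between dominated objects. By Step 2, $M(\nabla)$ is the diagonal
\[
M(Y)\longrightarrow M(Y)\times_{M(X)}M(Y)
\]
of $M(f)$. Iterating, we see from Step 1 that $M(f)$ and all its iterated diagonals are surjective on $\pi_0$. The fibers of $M(f)$ are thus nonempty and connected with trivial homotopy groups, and the claim follows.
\end{proof}

\begin{theorem}\label{thm:loc}
The following are equivalent.
\begin{itemize}
\item[{\rm(a)}] The localization $L$ lifts to $\caO$-algebras.
\item[{\rm(b)}] For every algebra $A$, the composite $TA\to A\to LA$ factors through $TA\to TLA$.
\end{itemize}
If $\caO$ is strongly admissible, they are also equivalent to:
\begin{itemize}
\item[{\rm(c)}] Let $f\colon X\to Y$ be a local equivalence in $\caC^C$, and let $Z$ be an $\caS_c$-local object such that $TX(c)$ admits a map to $Z$. Then $\map(\caO(\bc;c)\otimes f(\bc),Z)$ is an equivalence for all $\bc$.
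\end{itemize}
If moreover $\caC$ is pointed, they are also equivalent to each of:
\begin{itemize}
\item[{\rm(d)}] For every algebra $A$, each map $\caO(\bc;c)\otimes A(\bc)\to LA(c)$ induced by an operation extends over $\caO(\bc;c)\otimes(LA)(\bc)$.
\item[{\rm(e)}] The map $\caO(\bc;c)\otimes s\otimes W_2\otimes\dots\otimes W_n$ is an $\caS_c$-local equivalence for all $(\bc;c)$ with $n\ge1$, all $s\in\caS_{c_1}$ and all objects $W_j$.
\end{itemize}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:formal}, (a) says that $T$ preserves local equivalences. This implies (b), and the converse is Lemma~\ref{lem:induction}.

Assume (a), and take $f$ and $Z$ as in (c). The map $f'=\coprod_jf(c_j)[c_j]$ is a local equivalence whose source maps to $X$. So $Tf'(c)$ is a local equivalence whose source admits a map to $Z$. Lemmas~\ref{lem:linear}(ii) and~\ref{lem:summand} give (c).

Conversely, assume (c), and let $Z$ be $\caS_c$-local. If $TX(c)$ admits a map to $Z$, then $\map(Tf(c),Z)$ is an equivalence by Lemma~\ref{lem:linear}(i). Otherwise it is a map between empty spaces. This proves (a).

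Let $\caC$ be pointed. As before, (b) implies (d). Put $E=\caO(\bc;c)\otimes W_2\otimes\dots\otimes W_n$. Condition (e) says that $\Hom(E,Z)$ is $\caS_{c_1}$-local for every $\caS_c$-local $Z$. In that case $E\otimes-$ sends every $\caS_{c_1}$-local equivalence to an $\caS_c$-local equivalence. By symmetry the same holds in each variable, and (c) follows.

It remains to show that $W_1=\Hom(E,Z)$ is local if (d) holds. Let $A$ be the free algebra on $\coprod_jW_j[c_j]$. The map $\iota\colon E\otimes W_1\to A(c)$ of Lemma~\ref{lem:linear}(ii) has a retraction. So evaluation $E\otimes W_1\to Z$ extends over $A(c)$, and then to a map $\phi\colon LA(c)\to Z$. Write $\widehat W_1$ for the $\caS_{c_1}$-localization of $W_1$, and $m$ for the extension given by (d). The composite
\[
E\otimes\widehat W_1\longrightarrow\caO(\bc;c)\otimes(LA)(\bc)\xrightarrow{\ m\ }LA(c)\xrightarrow{\ \phi\ }Z
\]
restricts to evaluation on $E\otimes W_1$. Its adjoint is therefore a retraction of $W_1\to\widehat W_1$, so $W_1$ is local.
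\end{proof}

A tensor-closed localization satisfies (c), so this contains \cite[Theorem 3.14]{GRSO}. The implication from (b) to (a) depends on the decomposition in Lemma~\ref{lem:degree}.

\begin{example}
On pairs of spaces consider the monad $T(X,Y)=(X,\,Y\sqcup *\sqcup\tau_{\le-1}X)$, which preserves sifted colimits. An algebra is a pair with a point $y_0\in Y$ and, if $X$ is nonempty, a second point $y_1\in Y$. Let $L(X,Y)=(*,Y)$. Every map $A\to LA$ underlies a map of algebras, since we may set $y_1=y_0$ when $X$ is empty. However, $T$ does not preserve the local equivalence $(\emptyset,\emptyset)\to(*,\emptyset)$. For arbitrary monads, naturality must thus be part of any notion of preservation that is to imply lifting, as it is in \cite[Theorem 4.2(b)]{CRT}.
\end{example}

\subsection{Change of operad}

In this subsection $\caO$ and $\caP$ are one-colored $\Sigma$-free simplicial operads with $\caO(n)$ and $\caP(n)$ nonempty for all $n\ge0$. The $E_n$-operads for $1\le n\le\infty$ are examples. We consider categories $\caC$ as in \S\ref{sec:free} in which these operads are admissible, and hence strongly admissible.

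\begin{corollary}\label{cor:pointed}
Suppose $\caC$ is pointed. A localization lifts to $\caO$-algebras if and only if it is tensor-closed. A colocalization lifts to $\caO$-algebras if and only if it is tensor-closed and the unit is colocal.
\end{corollary}

\begin{proof}
Use condition (e) of Theorems~\ref{thm:coloc} and~\ref{thm:loc}. Tensoring with a space preserves colocal objects and local equivalences. Tensoring with a nonempty space also reflects them, since the identity functor is a retract of it.
\end{proof}

\begin{theorem}\label{thm:change}
The following are equivalent.
\begin{itemize}
\item[{\rm(a)}] For every $n$ there is a $\Sigma_n$-equivariant map $|\caP(n)|\to|\caO(n)|$.
\item[{\rm(b)}] In every $\caC$, each colocalization that lifts to $\caP$-algebras lifts to $\caO$-algebras.
\item[{\rm(c)}] In every $\caC$, each localization that lifts to $\caP$-algebras lifts to $\caO$-algebras.
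\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). It gives a map $T_\caP X\to T_\caO X$, so an object that receives a map from $T_\caO X$ receives one from $T_\caP X$. For a nonempty space $N$, a map of spaces $u$ is an equivalence if and only if $\map(N,u)$ is. Hence condition (c) of Theorems~\ref{thm:coloc} and~\ref{thm:loc} passes from $\caP$ to $\caO$.

For the converses, let $\caC$ be the category of symmetric sequences of simplicial sets, with the projective model structure and Day convolution. All operads are admissible in it by \cite[Theorem 2.1]{BM}, because levelwise $\mathrm{Sing}|-|$ is a lax symmetric monoidal fibrant replacement. Let $x$ be a point in arity one. Then $\map(x^{\otimes n},Z)\simeq Z(n)$, $T_\caP x\simeq\caP$ and $T_\caO x\simeq\caO$. Call $X$ \emph{large} if there is a map $\caP\to X$ in the homotopy category. Condition (a) says that $\caO$ is large. Note that $T_\caP X$ is large whenever $X(1)$ is nonempty.

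Let $\caK$ consist of the unit, $x$, and the objects $\caP\sqcup x^{\otimes n}$ for $n\ge0$. A map $Z'\to Z$ is a colocal equivalence precisely when it is an equivalence in arities $\le1$ and, if $Z$ is large, in all arities. So $QX=X$ for large $X$, and otherwise $QX$ is the part of $X$ in arities $\le1$.

Let $X$ be colocal. If $X(1)$ is nonempty, then $T_\caP X$ is large. If not, $X$ and $T_\caP X$ are concentrated in arity zero. Thus $Q$ lifts to $\caP$-algebras. If it lifts to $\caO$-algebras, then $\caO\simeq T_\caO x$ is colocal. As $\caO(2)$ is nonempty, $\caO$ is large.

Let $\caS$ consist of $x\sqcup x\to x$ and the maps $\caP\to\caP\sqcup x^{\otimes n}$ for $n\ge0$. The local objects are the terminal object and the non-large $Z$ with $Z(1)$ empty or contractible. So $LX$ is terminal for large $X$, and otherwise $LX$ is obtained by replacing $X(1)$ with $\tau_{\le-1}X(1)$.

Let $f\colon X\to Y$ be a local equivalence. If $X(1)$ is nonempty, then $T_\caP f$ is a map between large objects. If $X(1)$ is empty, so is $Y(1)$; then $X$ and $Y$ are local and $f$ is an equivalence. Thus $L$ lifts to $\caP$-algebras. If $\caO$ is not large, neither is $T_\caO(x\sqcup x)$. In arity two, $T_\caO(x\sqcup x)\to T_\caO x$ folds four copies of $\caO(2)$ onto one. It is then not a local equivalence, so $L$ does not lift to $\caO$-algebras.
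\end{proof}

\begin{corollary}
Let $1\le m,n\le\infty$. Lifting to $E_m$-algebras implies lifting to $E_n$-algebras, for all (co)localizations in all $\caC$, if and only if $m\le n$. There are colocalizations and localizations that lift to $E_n$-algebras for every $n$ and are not tensor-closed.
\end{corollary}

\begin{proof}
For $m\le n$ there is a map of operads $E_m\to E_n$. For $m>n$, the Borsuk--Ulam theorem excludes an equivariant map from $E_m(2)\simeq S^{m-1}$ to $E_n(2)\simeq S^{n-1}$. For the last claim take $\caP=E_1$ in the preceding proof. There $x\otimes x$ is not colocal, and $x\otimes(x\sqcup x\to x)$ is not a local equivalence.
\end{proof}

\section{(Co)localization of ring spectra}\label{sec:spectra}

We now ask whether any compatibility with the given multiplication is needed. We work in the $\infty$-category of spectra, as permitted by Remark~\ref{rem:infty}, with sphere $\bS$. As in \cite[\S5.1]{CSY}, a \emph{weak ring} is a spectrum $B$ with maps $u\colon\bS\to B$ and $\mu\colon B\otimes B\to B$ such that $\mu\circ(u\otimes B)$ is homotopic to the identity. If $u\alpha=0$ for some $\alpha\in\pi_j\bS$, then $\alpha$ acts as zero on $B$.

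\subsection{Localization of ring spectra}

Let $L$ be any localization of spectra, and call $W$ \emph{acyclic} if $LW=0$. Local spectra are closed under limits and retracts. Acyclic spectra and local equivalences are closed under colimits and retracts, in particular under suspension.

We use the following observation twice. Let $\alpha\in\pi_j\bS$. If the composite of $\alpha\colon\Sigma^jX\to X$ with $X\to LX$ is null, then $\alpha$ acts as zero on $LX$. This holds because $\Sigma^jX\to\Sigma^jLX$ is a local equivalence.

\begin{definition}
Let $\Bbbk$ be $\bQ$ or $\bF_p$. We say that $L$ \emph{truncates} $\Bbbk$ if $\Sigma^iH\Bbbk$ is local for $i\ll0$ and acyclic for $i\gg0$.
\end{definition}

The first step of the next proof is a stable form of an argument of Bousfield and Dror Farjoun \cite{Bou94,Farjoun}.

\begin{lemma}\label{lem:gem}
Let $W$ be acyclic and suppose $E=L\Sigma^{-1}W$ is nonzero. If a prime $p$ is not invertible on $E$, then $L$ truncates $\bF_p$. If all primes are invertible on $E$, then $L$ truncates $\bQ$.
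\end{lemma}

\begin{proof}
The map $W\to\Sigma E$ is a local equivalence, so $\Sigma^iE$ is acyclic for $i\ge1$. Hence $\pi_i\End(E)=0$ for $i\ge1$. The ring $\tau_{\ge0}\End(E)$ is therefore discrete, and $E$ is an $H\bZ$-module.

If $p$ is not invertible on $E$, let $E'$ be the fiber of $p\colon E\to E$ and put $\Bbbk=\bF_p$. If all primes are invertible, put $E'=E$ and $\Bbbk=\bQ$. In both cases $E'$ is a nonzero local $H\Bbbk$-module and $\Sigma^2E'$ is acyclic. Some $\Sigma^iH\Bbbk$ is a retract of $E'$. It is local, and its double suspension is acyclic.
\end{proof}

\begin{proposition}\label{prop:detect}
A localization of spectra is tensor-closed if and only if it truncates no prime field.
\end{proposition}

\begin{proof}
If $L$ is tensor-closed, acyclic spectra are closed under desuspension, so no field is truncated. Conversely, if no field is truncated, acyclic spectra are closed under desuspension by Lemma~\ref{lem:gem}. Let $f$ be a local equivalence and let $Z$ be local. All shifts of the cofiber of $f$ are acyclic, so $\Hom(f,Z)$ is an equivalence. Hence so is $\Hom(X\otimes f,Z)$ for every $X$.
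\end{proof}

\begin{lemma}\label{lem:modp}
If $L$ truncates $\bF_p$, there is an $E_\infty$-ring $A$ such that $LA$ admits no weak ring structure.
\end{lemma}

\begin{proof}
The stable stems have $p$-torsion in arbitrarily high degrees \cite{Adams}. Choose $\alpha\in\pi_j\bS$ of order $p$, with $j>0$ so large that $\Sigma^jH\bF_p$ is acyclic. Put $R=\tau_{\le j}\bS$. For connectivity reasons, $\alpha\colon\Sigma^jR\to R$ factors through $\Sigma^jH\bF_p$. Hence $\alpha$ acts as zero on $LR$.

Choose $r$ with $\alpha\notin p^r\pi_j\bS$, and consider the $R$-module $M=\Sigma^{-N}R/p^r$. Then $\alpha$ acts nontrivially on the bottom class of $M$. The homotopy groups of $M$ are finite $p$-groups in degrees from $-N$ to $j+1-N$. So $M$ is built from $0$ by repeatedly taking fibers of maps to spectra $\Sigma^iH\bF_p$ with $i\le j+2-N$. For large $N$ it is therefore local, and $\pi_0M=0$.

Let $A=R\oplus M$ be the trivial square-zero extension, so that $LA\simeq LR\oplus M$. Every $u\in\pi_0LA=\pi_0LR$ satisfies $u\alpha=0$. If $LA$ were a weak ring, $\alpha$ would act as zero on $LA$, and hence on $M$. This is a contradiction.
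\end{proof}

Write $K(h)$ for Morava $K$-theory at $p$, with $K(\infty)=H\bF_p$. Truncating $\bQ$ makes the high homotopy groups of a local spectrum complete, while the low ones may have finite rank. We show that a unital product would connect the two.

\begin{lemma}\label{lem:rational}
Suppose $L$ truncates $\bQ$ but not $\bF_p$, and that some shift of $K(h)$ is not acyclic, where $1\le h\le\infty$. Then there is an $E_\infty$-ring $A$ such that $LA$ admits no weak ring structure.
\end{lemma}

\begin{proof}
\emph{Step 1. Every $K(h)$-local spectrum is $L$-local.} Let $W$ be acyclic. Then $W/p$ is acyclic. The localizations of its shifts are killed by $p^2$, so by Lemma~\ref{lem:gem} and induction all its shifts are acyclic. Thus $\Hom(K(h)\otimes W/p,Z)=0$ for every local $Z$.

If $K(h)\otimes W$ were nonzero, $K(h)\otimes W/p$ would be a nonzero sum of shifts of $K(h)$. All shifts of $K(h)$ would then be acyclic, contrary to hypothesis. So $K(h)\otimes W=0$. Hence every local equivalence is a $K(h)$-equivalence, which proves the assertion.

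\emph{Step 2. An element of the stable stems.} Let $D$ be a Lubin--Tate spectrum of height $h$, or $ku^\wedge_p$ if $h=\infty$. It is a $K(h)$-local complex orientable ring spectrum with $K(1)\otimes D\ne0$. Its homotopy groups are torsion-free and $p$-adically separated.

Let $\Sigma^k\bS/p\to\bS/p$ be an iterate of the Adams self-map \cite{Adams}, which is a $K(1)$-equivalence. Here $k$ is even, and we take it so large that $\Sigma^{k-1}H\bQ$ is acyclic. Composing with the projection to the top cell and desuspending gives
\[
\beta\colon\Sigma^{k-1}\bS/p\longrightarrow\bS,
\]
with $K(1)_*\beta\ne0$. By the K\"unneth formula $D\otimes\beta\neq0$. Hence $1_D\circ\beta\ne0$, where $1_D$ is the unit of $D$. Let $\alpha\in\pi_{k-1}\bS$ be the restriction of $\beta$ to the bottom cell. It has odd degree, so it acts as zero on all $MU$-modules.

\emph{Step 3. The ring $A$.} Choose $m$ such that $\Sigma^iH\bQ$ is local for $i\le m$, and choose $N$ with $k-N<m$. The $MU$-module $E=\Sigma^{-N}\Hom(MU,D)$ is local by Step 1. A complex orientation of $D$ is adjoint to a module map $\Sigma^{-N}MU\to E$. Let $V$ be the rationalization of its cofiber, and let $M$ be the fiber of the module map $E\to\tau_{\le m}V$.

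The spectrum $\tau_{\le m}V$ is a retract of a product of spectra $\Sigma^iH\bQ$ with $i\le m$. So $M$ is local. The induced map $\Sigma^{-N}MU\to M$ is a rational isomorphism on $\pi_i$ for $i<m$. In particular, $\pi_{k-N}M$ has finite rank.

Let $A=MU\oplus M$ be the trivial square-zero extension. Then $LA\simeq L(MU)\oplus M$, and $\alpha$ acts as zero on $LA$. Let $y\in\pi_{-N}LA$ be the image of the unit of $MU$ under $\Sigma^{-N}MU\to M\to LA$. Let $\rho$ be the composite
\[
LA\longrightarrow M\longrightarrow E\longrightarrow\Sigma^{-N}D,
\]
where the last map is evaluation at the unit. Then $\rho y=1_D$.

\emph{Step 4. The contradiction.} Suppose $(LA,u,\mu)$ is a weak ring. Define
\[
\phi\colon\pi_kLA\longrightarrow\pi_kD,\qquad\phi(w)=\rho\mu(w\otimes y),
\]
and let $G$ be the image of $\phi$. Since $u\alpha=0$, we have $u\beta=z\pi$ for some $z\in\pi_kLA$, where $\pi$ is the projection of $\Sigma^{k-1}\bS/p$ to its top cell. Then
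\[
\phi(z)\pi=\rho\mu(u\beta\otimes y)=1_D\circ\beta\ne0.
\]
So $G$ is nonzero. As a subgroup of $\pi_kD$ it is torsion-free and $p$-adically separated. It has finite rank because $\phi$ factors through $\pi_{k-N}M$, and so it is countable.

On the other hand, $\Ext(\bQ,\pi_kLA)$ embeds in $[\Sigma^{k-1}H\bQ,LA]=0$. Hence its quotient $\Ext(\bZ[1/p],G)$ vanishes. It follows that $G$ surjects onto $\Ext(\bZ/p^\infty,G)$, which is the $p$-adic completion of $G$. Since $G$ is torsion-free and $G\ne pG$, this completion contains a copy of $\bZ_p$. So $G$ is uncountable, a contradiction.
\end{proof}

\begin{theorem}\label{thm:spectra}
Let $L$ be a localization of spectra and let $1\le n\le\infty$. Assume that $L$ does not truncate $\bQ$, or that some shift of some $K(h)$ with $1\le h\le\infty$, at some prime, is not acyclic. Then the following are equivalent.
\begin{itemize}
\item[{\rm(a)}] The localization $L$ is tensor-closed.
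\item[{\rm(b)}] The localization $L$ lifts to $E_n$-rings.
\item[{\rm(c)}] For every $E_n$-ring $A$, the spectrum $LA$ admits some $E_n$-ring structure.
\item[{\rm(d)}] For every $E_\infty$-ring $A$, the spectrum $LA$ admits some weak ring structure.
\end{itemize}
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:pointed}, (a) implies (b), and the next two implications are clear. If (a) fails, $L$ truncates a prime field by Proposition~\ref{prop:detect}. If it truncates some $\bF_p$, then (d) fails by Lemma~\ref{lem:modp}. Otherwise it truncates $\bQ$ and no $\bF_p$, and (d) fails by Lemma~\ref{lem:rational}.
\end{proof}

\begin{corollary}
Let $f$ be a map of bounded below spectra that is not an equivalence. Then there is an $E_\infty$-ring whose $f$-localization admits no weak ring structure.
\end{corollary}

\begin{proof}
For every prime field $\Bbbk$, the spectrum $\Sigma^iH\Bbbk$ is $f$-local for $i\ll0$. So Theorem~\ref{thm:spectra} applies with $h=\infty$. If $L_f$ were tensor-closed, all shifts of all $H\Bbbk$ would be local. Then $f$ would be a homology isomorphism, and hence an equivalence.
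\end{proof}

\begin{remark}
The assumption in Theorem~\ref{thm:spectra} cannot be omitted. The localization $LX=\tau_{\le0}(H\bQ\otimes X)$ is not tensor-closed. Yet rational spectra split, so for an $E_\infty$-ring $A$ the spectrum $LA$ underlies the trivial square-zero extension of $H\pi_0LA$ by $\bigoplus_{i<0}\Sigma^iH\pi_iLA$. We do not know whether there is an exception with a local spectrum that is not rational.
\end{remark}

\subsection{Colocalization of ring spectra}

For colocalizations, the compatibility in Theorem~\ref{thm:coloc}(b) cannot be dropped, even for a $p$-primary modification of the connective cover.

\begin{proposition}
Let $Q$ be colocalization with respect to $\bS$ and $H=\Sigma^{-1}H\bF_p$. Then $QA$ admits an $E_\infty$-ring structure for every $E_\infty$-ring $A$, but $Q$ does not lift to $E_n$-rings for any $n\geq1$.
\end{proposition}

\begin{proof}
For any spectrum $X$ there is a fiber sequence
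\[
\map(H,\tau_{\ge0}X)\longrightarrow\map(H,X)\longrightarrow\Hom(\bF_p,\pi_{-1}X)
\]
with discrete base. Let $V\subset\pi_{-1}X$ be the image of $[H,X]$, which is an $\bF_p$-vector space. Lifting a basis of $V$ gives a map
\[
\tau_{\ge0}X\oplus\Sigma^{-1}HV\longrightarrow X.
\]
Its source is colocal. It is an isomorphism on $\pi_i$ for $i\geq0$, and by the fiber sequence it induces an equivalence on $\map(H,-)$. So it is the colocalization of $X$.

If $X=A$ is an $E_\infty$-ring, then $V$ is a $\pi_0A$-module. Hence $QA$ underlies a trivial square-zero extension of $\tau_{\ge0}A$. However, colocal spectra are $(-1)$-connective and $\pi_{-2}(H\otimes H)\ne0$. By Corollary~\ref{cor:pointed}, $Q$ does not lift.
\end{proof}

\appendix
\section{Conventions on (co)localizations}

We write $\map(-,-)$ for mapping spaces and $\Hom(-,-)$ for internal homs.

Let $\caS$ be a class of maps. An object $Z$ is \emph{local} if $\map(s,Z)$ is an equivalence for all $s\in\caS$. A map $f$ is a \emph{local equivalence} if $\map(f,Z)$ is an equivalence for all local $Z$. A \emph{localization} of $X$ is a local equivalence from $X$ to a local object.

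Let $\caK$ be a class of objects. A map $g$ is a \emph{colocal equivalence} if $\map(K,g)$ is an equivalence for all $K\in\caK$. An object $X$ is \emph{colocal} if $\map(X,g)$ is an equivalence for all colocal equivalences $g$. A \emph{colocalization} of $X$ is a colocal equivalence from a colocal object to $X$.

Colocal objects and local equivalences are closed under colimits and retracts. A localization is \emph{tensor-closed} if local equivalences are closed under tensor products. Since identities are local equivalences, this means that they are closed under tensoring with any object. A colocalization is \emph{tensor-closed} if the tensor product of two colocal objects is colocal.

Without a zero object a coproduct summand need not be a retract. The following lemma is the substitute.

\begin{lemma}\label{lem:summand}
Suppose $X=\coprod_iX_i$ admits a map to $Z$.
\begin{itemize}
\item[{\rm(i)}] For $g\colon Z'\to Z$, the map $\map(X,g)$ is an equivalence if and only if every $\map(X_i,g)$ is.
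\item[{\rm(ii)}] For maps $f_i\colon X_i\to Y_i$, the map $\map(\coprod_if_i,Z)$ is an equivalence if and only if every $\map(f_i,Z)$ is.
\end{itemize}
\end{lemma}

\begin{proof}
In both cases we have a product of maps of spaces with nonempty target. If it is an equivalence, its source has a point. This point and its image exhibit each factor as a retract of the product. The converse is clear.
\end{proof}

\end{document}
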